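# A short proof of scattering for the one-dimensional Hartree–Fock equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Malézé's theorem that small localized solutions of the one-dimensional Hartree–Fock equation scatter when the interaction is a finite measure. The proof consists of one algebraic identity, one pointwise inequality and Gronwall's lemma. It gives convergence in the space of the data, an endpoint not reached before. The rate $t^{-\delta}$ in the original statement turns out to be false for general finite measures. We prove it under moment conditions on the interaction, and show by example that their order cannot be lowered.

## 1. Introduction

### Setting

Let $w$ be a real, even, finite measure on $\mathbb R$, with total variation $\|w\|$. We say that $w$ has a *moment of order $\beta$* if $\int|a|^\beta\,d|w|(a)<\infty$.

Functions take values in a complex Hilbert space $H$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $H$ and $(\cdot,\cdot)$ for that of $L^2(\mathbb R;H)$, both antilinear in the first slot. With $f_a(x)=f(x-a)$, the Hartree–Fock equation is
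$$
i\partial_tu+\partial_x^2u=N(u),\qquad N(f)=\int N_a(f)\,dw(a),\qquad N_a(f)=|f_a|^2f-\langle f_a,f\rangle f_a. \tag{1}
$$
The choice $H=L^2(\Omega)$ gives the equation for random fields in [M].

Put $U(t)=e^{it\partial_x^2}$ and $Z(t)=U(-t)u(t)$. A *solution* is a function $u\in C_tL^2_x\cap L^2_{t,\mathrm{loc}}L^\infty_x$ satisfying $i\partial_tZ=U(-t)N(u)$ in integrated form. We use the norms
$$
\|f\|_\Sigma^2=\|f\|_2^2+\|xf\|_2^2+\|f'\|_2^2,\qquad
\|f\|_{Y_\theta}=\|\langle x\rangle^\theta f\|_2+\|\langle\xi\rangle^\theta\hat f\|_2+\|\hat f\|_\infty ,
$$
where $\langle x\rangle=(1+x^2)^{1/2}$. The Fourier transform $\mathcal F$ is unitary on $L^2$ and on $\Sigma$. Implicit constants may depend on $w$ and on fixed exponents.

### What was known

The main theorem of Malézé [M, Theorem 1.2] states the following for $0\le\theta<1$. If $Z(1)$ is small in $\Sigma$, there is a unique global solution in $C(\mathbb R;\Sigma)$, and for some $W$ and some $0<\delta<1/4$,
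$$
\|u(t)-U(t)W\|_{Y_\theta}\le t^{-\delta}\qquad(t\ge1). \tag{A}
$$
The proof in [M] actually estimates the profile:
$$
\|Z(t)-W\|_{Y_\theta}\le t^{-\delta}\qquad(t\ge1). \tag{B}
$$
The two estimates differ in the term with the weight $\langle x\rangle^\theta$. A version for density matrices is [M, Theorem 1.1].

That proof follows the space-time resonance method of Kato and Pusateri [KP]. It uses stationary phase for a trilinear oscillatory integral, remainder estimates in three norms, the refined dispersive estimate of Hayashi and Naumkin [HN], and a bootstrap on four norms, two of which may grow. I know of no other proof. The recent papers [KLYY, YY] treat other interactions and cite [M] for this result.

The statement needs a correction. In the proof of [M, Lemma 3.1], the factor $\hat w(\eta)$ is dropped from the remainder. Restoring it costs $\int\langle a\rangle^\delta d|w|(a)$, so that argument tacitly uses a moment of positive order. Proposition 3 shows that without such a hypothesis the stated rates are false.

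### Results

**Theorem 1.** *Let $t_0\in\mathbb R$, $f\in\Sigma$ and $\varepsilon=\|f\|_\Sigma$, and suppose $\|w\|\varepsilon^2\le1/144$. Then (1) has a unique global solution with $Z(t_0)=f$. It belongs to $C(\mathbb R;\Sigma)$ and satisfies $\sup_t\|Z(t)\|_\Sigma\le2\varepsilon$. As $t\to\infty$, $Z(t)$ converges in $\Sigma$ to a limit $W$, and for $t\ge1$*
$$
\|Z(t)-W\|_2\le32\,\varepsilon^3\omega(t),\qquad \omega(t)=\int\min(1,|a|/t)^{1/2}\,d|w|(a). \tag{2}
$$
*Moreover, let $0\le\theta<1$. For $\varepsilon$ small and some $\delta\in(0,1/4)$, both depending only on $w$ and $\theta$:*

*(a) estimate (B) holds if $w$ has a moment of some positive order;*

*(b) estimate (A) holds if $w$ has a moment of some order $\beta>\theta$.*

For a nonnegative trace class operator $\gamma$ on $L^2(\mathbb R;\mathbb C)$ with density $\rho(x)=\gamma(x,x)$, the equation is
$$
i\partial_t\gamma=[-\partial_x^2+V_\gamma,\gamma],\qquad
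V_\gamma\phi(x)=\int\big(\rho(x-a)\phi(x)-\gamma(x,x-a)\phi(x-a)\big)\,dw(a). \tag{3}
$$
A solution is a nonnegative $\gamma\in C_t\mathfrak S^1$ with $\rho\in L^1_{t,\mathrm{loc}}L^\infty_x$ that satisfies (3) in Duhamel form. The condition on $\rho$ gives the commutator a meaning. It is automatic when the kinetic energy is locally bounded.

**Theorem 2.** *Let $\gamma_0\ge0$. Assume one of the following, with smallness depending on $w$:*

*(i) $\operatorname{Tr}((1+x^2-\partial_x^2)\gamma_0)$ is small;*

*(ii) $\operatorname{Tr}(\langle x\rangle\gamma_0)$ is small and $w$ has a moment of positive order.*

*Then (3) has a unique global solution with $\gamma(0)=\gamma_0$. Its trace is constant, and for some $\gamma_\infty\in\mathfrak S^1$,*
$$\|\gamma(t)-U(t)\gamma_\infty U(-t)\|_{\mathfrak S^1}\to0\qquad(t\to\infty).$$
*In case (ii), this norm is at most $t^{-\delta}$ for $t\ge1$, with $\delta=\delta(w)>0$.*

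**Proposition 3.** *Let $0\le\theta<1$ and $\dim H\ge2$. Let $w$ have density*
$$w(a)=(2+|a|)^{-1-\theta}\log^{-2}(2+|a|),$$
*so that $w$ has a moment of order $\theta$. For any $t_0$ there are arbitrarily small Schwartz data such that, for some $c>0$ and all large $t$,*
$$\|\langle x\rangle^\theta(u(t)-U(t)W)\|_2\ge c\log^{-2}t.$$
*If $\theta=0$, the trace norm in Theorem 2 obeys the same lower bound for the associated density matrix.*

Since limits are unique, no other choice of $W$ or $\gamma_\infty$ does better. So none of the three moment conditions can be relaxed to its endpoint.

### What is new

That the direct and exchange terms cancel at leading order is Malézé's observation; see also [YY, §1.6]. The new point is Lemma 4: **the cancellation survives in the $L^2$ estimate for the difference of two solutions.** Comparing a solution with its translates and Galilean boosts then bounds $\|Z\|_\Sigma$ uniformly in time. A single norm closes the argument, with no stationary phase and no growing norms.

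The complete proof of scattering and of (B) is Section 2. It covers every finite measure and reaches $\Sigma$, which is the endpoint $\theta=1$, under an explicit smallness condition.

The later sections concern points that the argument of [M] does not reach.

- Section 3 proves the printed form (A).
- Section 4 treats density matrices. Theorem 1.1 of [M] assumes that $\operatorname{Tr}((\langle x\rangle+\langle\nabla\rangle)\gamma_0)$ is small, but its proof uses hypothesis (i). Case (ii) covers the printed class of data.
- Section 5 proves Proposition 3.

I do not decide whether scattering without a rate holds for the data in (ii) when $w$ has no moment of positive order.

## 2. The short proof

### The algebraic identity

For $p,q\in H$ let $p\wedge q=(p\otimes q-q\otimes p)/\sqrt2$ be the usual Slater determinant. Then
$$\langle p\wedge q,r\wedge s\rangle=\langle p,r\rangle\langle q,s\rangle-\langle p,s\rangle\langle q,r\rangle,\qquad |p\wedge q|\le|p||q|,\qquad p\wedge p=0 .$$
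In particular $\langle g,N_a(f)\rangle=\langle g\wedge f_a,f\wedge f_a\rangle$. Define
$$D(f)=\int\|f\wedge f_a\|_\infty\,d|w|(a)\le\|w\|\,\|f\|_\infty^2 .$$
It follows that
$$
|N_a(f)|\le|f_a|\,|f\wedge f_a|,\qquad \|N(f)\|_2\le D(f)\|f\|_2. \tag{4}
$$

**Lemma 4.** *For $f,g\in L^2\cap L^\infty$, the number $(f,N(f))$ is real, and*
$$2\,\big|\operatorname{Im}(f-g,N(f)-N(g))\big|\le\big(D(f)+D(g)\big)\|f-g\|_2^2 .$$

*Proof.* Set
$$Q(f,g;\phi,\psi)=\iint\langle f\wedge g_a,\phi\wedge\psi_a\rangle\,dx\,dw(a),$$
so that $(g,N(f))=Q(g,f;f,f)$. Since $w$ is real, $\overline{Q(f,g;\phi,\psi)}=Q(\phi,\psi;f,g)$. Hence $(f,N(f))$ is real. Since $w$ is even, the substitution $(x,a)\mapsto(x-a,-a)$ gives $Q(f,g;\phi,\psi)=Q(g,f;\psi,\phi)$. With $d=f-g$ we therefore have
$$
\begin{aligned}
Q(d,d;f,f)&=(f,N(f))-2(g,N(f))+Q(g,g;f,f),\\
Q(d,d;g,g)&=(g,N(g))-2(f,N(g))+Q(f,f;g,g).
\end{aligned}
$$
The last terms of the two lines are complex conjugates. Adding and taking imaginary parts gives
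$$\operatorname{Im}\big[Q(d,d;f,f)+Q(d,d;g,g)\big]=2\operatorname{Im}(d,N(f)-N(g)).$$
By Cauchy–Schwarz, $|Q(d,d;f,f)|\le D(f)\|d\|_2^2$, and likewise for $g$. ∎

### The pointwise inequality

Let $\mu(h)=\min(|h|,|h|^{-1})^{1/2}$.

**Lemma 5.** *For $g\in\Sigma$ and $y,h\in\mathbb R$,*
$$\langle y\rangle|g(y)|^2\le\|g\|_\Sigma^2,\qquad \|g\wedge g_h\|_\infty\le\mu(h)\|g\|_\Sigma^2 .$$

*Proof.* For $y\ge0$ we have $\langle y\rangle|g(y)|^2\le2\int_y^\infty\langle z\rangle|g||g'|\,dz\le\|g\|_\Sigma^2$. The case $y<0$ is symmetric. Next,
$$|g\wedge g_h|\le|g|\,|g-g_h|\le|h|^{1/2}\|g\|_\infty\|g'\|_2\le|h|^{1/2}\|g\|_\Sigma^2 .$$
Also $|g\wedge g_h|\le|g||g_h|\le|h|^{-1/2}\|g\|_\Sigma^2$, because $\langle y\rangle\langle y-h\rangle\ge|h|$. ∎

We apply this in the standard pseudoconformal variables (see [HN, LS]). Expanding the square in the kernel of $U(t)$ gives
$$
u(t,x)=(2it)^{-1/2}e^{ix^2/4t}\,v(t,x/2t),\qquad v=\mathcal F\big(e^{ix^2/4t}Z\big). \tag{5}
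$$
For $|t|\ge1$ we have $\|v\|_\Sigma\le2\|Z\|_\Sigma$. Scalar phases do not change the length of a wedge product, so $\|u\wedge u_a\|_\infty=(2|t|)^{-1}\|v\wedge v_{a/2t}\|_\infty$. For $|t|<1$ we use $\|u\|_\infty\le\|u\|_{H^1}\le\|Z\|_\Sigma$. Thus Lemma 5 gives
$$
D(u(t))\le k(t)\|Z(t)\|_\Sigma^2,\qquad
k(t)=\begin{cases}\|w\|,&|t|<1,\\[2pt] \dfrac2{|t|}\displaystyle\int\mu(a/2t)\,d|w|(a),&|t|\ge1.\end{cases} \tag{6}
$$
Now $\int_0^r\mu(h)\,dh/h\le4\min(1,r)^{1/2}$. Fubini's theorem and the substitution $h=|a|/2|t|$ yield
$$
\int_{\mathbb R}k\le18\|w\|,\qquad \int_t^\infty k\le8\,\omega(t)\quad(t\ge1). \tag{7}
$$

### Proof of Theorem 1, except (b)

**Local existence and uniqueness.** By the product rule and $H^1\subset L^\infty$, the expression $N_a(f)$ is a bounded real-trilinear function of $(f_a,f_a,f)\in H^1\times H^1\times\Sigma$, with values in $\Sigma$. So $N$ is Lipschitz on bounded subsets of $\Sigma$. The group $U(t)$ is strongly continuous on $\Sigma$, because $xU(t)=U(t)(x-2it\partial_x)$. Picard iteration therefore gives a solution in $C_t\Sigma$, which continues as long as $\|Z\|_\Sigma$ stays bounded.

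By Lemma 4, every solution conserves $\|u\|_2$, and any two solutions satisfy
$$
\Big|\frac d{dt}\|u-\tilde u\|_2^2\Big|\le\big(D(u)+D(\tilde u)\big)\|u-\tilde u\|_2^2. \tag{8}
$$
Uniqueness follows from Gronwall's lemma.

**The global bound.** Let $S_b$ be either translation by $b$ or multiplication by $e^{ibx}$. Then $\tilde u=U(t)S_bZ$ equals, respectively,
$$u(t,x-b)\qquad\text{or}\qquad e^{ibx-ib^2t}u(t,x-2bt).$$
The map $N$ commutes with translations and with multiplication by scalar functions of modulus one. Hence $\tilde u$ is a solution, and $D(\tilde u)=D(u)$. By (8), for all $s,t$ in the interval of existence,
$$
\|(1-S_b)Z(t)\|_2\le e^{|\int_s^tD(u)|}\,\|(1-S_b)Z(s)\|_2. \tag{9}
$$
Divide by $|b|$ and let $b\to0$, for both choices of $S_b$. Together with conservation of $\|Z\|_2$, this gives
$$
\|Z(t)\|_\Sigma\le e^{|\int_s^tD(u)|}\,\|Z(s)\|_\Sigma .
$$
Suppose $\|Z\|_\Sigma\le2\varepsilon$ on an interval containing $t_0$. On that interval, (6) and (7) give $\int D(u)\le72\|w\|\varepsilon^2\le\frac12$, so in fact $\|Z\|_\Sigma\le e^{1/2}\varepsilon$. Since $e^{1/2}<2$, continuity shows that the solution is global and that these bounds hold on $\mathbb R$.

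**Scattering.** By (4) and (6),
$$\|\partial_tZ\|_2\le4\varepsilon^3k(t). \tag{10}$$
So by (7), $Z(t)$ has a limit $W$ in $L^2$, and (2) holds. Since $Z$ is bounded in $\Sigma$, we have $\|W\|_\Sigma\le2\varepsilon$ and $Z(t)\to W$ weakly in $\Sigma$. In (9), first let $s\to\infty$, then divide by $|b|$ and let $b\to0$. This gives
$$\|Z(t)\|_\Sigma\le e^{\int_t^\infty D(u)}\|W\|_\Sigma .$$
Thus $\limsup\|Z(t)\|_\Sigma\le\|W\|_\Sigma$, and the convergence in $\Sigma$ is strong.

**Part (a).** If $w$ has a moment of order $\beta\in(0,\frac12]$, then $\omega(t)\lesssim t^{-\beta}$. Hölder's inequality and the bound $\|\hat g\|_\infty^2\le\|g\|_2\|xg\|_2$ give
$$\|g\|_{Y_\theta}\le2\|g\|_2^{1-\theta}\|g\|_\Sigma^\theta+\|g\|_2^{1/2}\|g\|_\Sigma^{1/2}.$$
Hence $\|Z(t)-W\|_{Y_\theta}\lesssim\varepsilon\,t^{-\beta\min(1-\theta,1/2)}$ for $\varepsilon\le1$. For small $\varepsilon$ and $\delta$, this is (B). ∎

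## 3. Proof of Theorem 1(b)

We may assume $\theta<\beta\le1$ and $\varepsilon\le1$. Let $t\ge1$. In the variables (5), the equation reads
$$
\mathcal F\big(e^{ix^2/4t}\,i\partial_tZ\big)=F(t):=\frac1{2t}\int N_{a/2t}(v)\,dw(a). \tag{11}
$$
By (4), $|N_h(g)|\le|g_h|^2\min(|g-g_h|,|g|)$. For $|h|\le1$ we have $\langle y\rangle|g_h(y)|^2\lesssim\|g\|_\Sigma^2$ by Lemma 5, and $\|g-g_h\|_2\le|h|\|g'\|_2$. For $|h|>1$ we use the second entry of the minimum. This gives
$$
\|\langle y\rangle N_h(g)\|_2\lesssim\min(|h|,1)\|g\|_\Sigma^3. \tag{12}
$$
Therefore $\|\langle y\rangle F\|_2\lesssim\varepsilon^3t^{-1-\beta}$. The product rule gives $\|\partial_yF\|_2\lesssim\varepsilon^3t^{-1}$. By (11),
$$\|\partial_tZ\|_{H^1}\lesssim\|\langle y\rangle F\|_2+t^{-1}\|\partial_yF\|_2\lesssim\varepsilon^3t^{-1-\beta}.$$
Integrating, $\|Z(t)-W\|_{H^1}\lesssim\varepsilon^3t^{-\beta}$. So $r=u(t)-U(t)W$ satisfies
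$$\|r\|_2\lesssim\varepsilon t^{-\beta},\qquad \|xr\|_2=\|(x-2it\partial_x)(Z-W)\|_2\lesssim\varepsilon t^{1-\beta}.$$
Hölder's inequality gives $\|\langle x\rangle^\theta r\|_2\lesssim\varepsilon t^{\theta-\beta}$. The other two terms in (A) equal those in (B), which part (a) controls. ∎

## 4. Proof of Theorem 2

### Reduction to (1)

We use the standard factorization of a density matrix, as in [M, KLYY]. Take $H=\ell^2$. For $f=(f^j)\in L^2(\mathbb R;H)$ let $\gamma_f=\sum_j|f^j\rangle\langle f^j|$, whose kernel is $\langle f(y),f(x)\rangle$. By the spectral theorem, every nonnegative trace class operator has this form. Write $\gamma_0=\gamma_f$. The traces in (i) and (ii) are then $\|f\|_\Sigma^2$ and $\|\langle x\rangle^{1/2}f\|_2^2$.

We have $N(f)=V_{\gamma_f}f$, so $\gamma_u$ solves (3) whenever $u$ solves (1). Its trace is the constant $\|u\|_2^2$. By Cauchy–Schwarz,
$$\|\gamma_f-\gamma_g\|_{\mathfrak S^1}\le(\|f\|_2+\|g\|_2)\|f-g\|_2 .$$
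Thus $L^2$ scattering of $u$ gives trace norm scattering of $\gamma_u$ at the same rate, with $\gamma_\infty=\gamma_W$.

For uniqueness, let $\gamma$ be any solution with $\gamma(0)=\gamma_f$. The operator $V_\gamma$ is self-adjoint, and $\|V_\gamma\|\le2\|w\|\|\rho\|_\infty$ because $|\gamma(x,y)|^2\le\rho(x)\rho(y)$. This norm is locally integrable in time, so the linear problem
$$i\partial_tu+\partial_x^2u=V_\gamma u,\qquad u(0)=f,$$
can be solved by iteration. Both $\gamma_u$ and $\gamma$ satisfy the linear Duhamel equation in $\mathfrak S^1$ with potential $V_\gamma$. By Gronwall's lemma they coincide. Hence $|u|^2=\rho$ and $u$ solves (1), so $u$ is unique by (8).

Case (i) now follows from Theorem 1.

### Case (ii)

Let $\varepsilon=\|\langle x\rangle^{1/2}f\|_2$ be small, and let $w$ have a moment of order $\beta\in(0,\frac12]$. By (4), it suffices to construct a global solution of (1) with $u(0)=f$ and
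$$
\int_t^\infty D(u)\lesssim\varepsilon^2\langle t\rangle^{-\beta/5}\qquad(t\ge0). \tag{13}
$$

The data may be unbounded, so here we use the Strichartz estimate [C, Theorem 2.3.3]. For an interval $I$ and $s\in I$, it states that
$$\|u\|_{L^4(I;L^\infty)}\lesssim\|u(s)\|_2+\|(i\partial_t+\partial_x^2)u\|_{L^1(I;L^2)}.$$
The homogeneous estimate extends to $\ell^2$-valued functions by Minkowski's inequality, and Duhamel's formula then gives the version above. We also have
$$
\|N_a(f)-N_a(g)\|_2\lesssim(\|f\|_\infty^2+\|g\|_\infty^2)\|f-g\|_2. \tag{14}
$$
Since $\|u\|_{L^2(I;L^\infty)}\le|I|^{1/4}\|u\|_{L^4(I;L^\infty)}$, the Duhamel map is a contraction on a ball of $C(I;L^2)\cap L^4(I;L^\infty)$ when $|I|^{1/2}\|f\|_2^2$ is small. This is Tsutsumi's argument [T]. Conservation of $\|u\|_2$ makes the solution global, and $\int_0^2D(u)\lesssim\varepsilon^2$.

Suppose that $\int_0^\tau D(u)\le1$. Inequality (9) applies to $u$. Use it together with $|1-e^{ibx}|^2\le2|bx|$ and $\int|1-e^{ibx}|^2b^{-2}\,db=2\pi|x|$. On $[0,\tau]$ we obtain
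$$
\|u-G_bu\|_2\lesssim\varepsilon|b|^{1/2},\qquad \|\langle x\rangle^{1/2}Z\|_2\lesssim\varepsilon. \tag{15}
$$
Here $G_b=U(t)e^{ibx}U(-t)$ is the Galilean boost, an isometry of $L^\infty$.

Let $T\ge2$ and $I=[T,T']$ with $T\le T'\le\min(2T,\tau)$. Write $\|\cdot\|_I$ for the norm of $L^2(I;L^\infty)$. Put $R=T^{3/4}$ and $p(x)=R/(R-ix)$, and split
$$u=U(t)(pZ)+r,\qquad r=\int_0^\infty Re^{-Rb}(u-G_bu)\,db .$$
Apply the Strichartz estimate to $u-G_bu$, use (14) and (15), and integrate in $b$. Since $T^{1/4}R^{-1/2}=T^{-1/8}$, we get
$$
\|r\|_I\lesssim\varepsilon T^{-1/8}(1+\|u\|_I^2). \tag{16}
$$
For a scalar function $q$ and $t\in I$, the kernel of $U(t)$ and (15) give
$$
\|U(t)(qZ)\|_\infty\lesssim T^{-1/2}\|qZ\|_1\lesssim\varepsilon T^{-1/2}\|\langle x\rangle^{-1/2}q\|_2. \tag{17}
$$
Taking $q=p$, we find
$$\|u\|_I\lesssim\varepsilon\sqrt{\log T}+\varepsilon T^{-1/8}\|u\|_I^2 .$$
The left side is continuous in $T'$ and vanishes at $T'=T$. Also $\varepsilon^2T^{-1/8}\sqrt{\log T}$ is small, uniformly in $T$. Therefore $\|u\|_I\lesssim\varepsilon\sqrt{\log T}$.

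Now take $b=a/2t$. Then $G_bu$ is $u_a$ times a scalar phase, so $|u\wedge u_a|\le|u|\,|u-G_bu|$. The function $q=(1-e^{ibx})p$ satisfies
$$\|\langle x\rangle^{-1/2}q\|_2^2\lesssim|b|R\le|a|T^{-1/4}.$$
Since $u-G_bu=U(t)(qZ)+(1-G_b)r$, estimates (16) and (17) give
$$\|u-G_{a/2t}u\|_I\lesssim\varepsilon T^{-1/8}\big(|a|^{1/2}+\log T\big).$$
Combining this with the trivial bound $\|u\wedge u_a\|_\infty\le\|u\|_\infty^2$, we obtain
$$\int_I\|u\wedge u_a\|_\infty\,dt\lesssim\varepsilon^2(\log T)^{3/2}\min\big(1,\langle a\rangle^{1/2}T^{-1/8}\big)\lesssim\varepsilon^2\langle a\rangle^\beta T^{-\beta/5}.$$
Thus $\int_ID(u)\lesssim\varepsilon^2T^{-\beta/5}$. Summing over $T=2,4,8,\dots$ gives $\int_0^\tau D(u)\le C\varepsilon^2\le\frac12$. By continuity, the assumption holds for every $\tau$. Summing the tail gives (13). ∎

## 5. Proof of Proposition 3

Say that $g_n\to g$ *boundedly* if $g_n\to g$ in $L^2$ and $g_n$ is bounded in $\Sigma$. By (14), this implies $N_h(g_n)\to N_h(g)$ in $L^2$ for each $h$. By (4), (12) and Lemma 5,
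$$
\|N_h(g)\|_2\lesssim\min(|h|,|h|^{-1/2})\|g\|_\Sigma^3. \tag{18}
$$
Define
$$K(g)=\int_{\mathbb R}N_h(g)\frac{dh}{|h|^{1+\theta}},\qquad B(g)(x,y)=\langle g(y),K(g)(x)\rangle-\langle K(g)(y),g(x)\rangle .$$
By dominated convergence, $K(g)\in L^2(\mathbb R;H)$ and $B(g)\in L^2(\mathbb R^2)$ are continuous under bounded convergence. For $\theta=0$, $B$ is the one-dimensional analogue of the resonant Coulomb commutator studied in [KLYY].

**The leading term.** Let $u$ be a solution given by Theorem 1. Substituting $a=2th$ in (11) gives
$$\frac{F(t)}{w(2t)}=\int N_h(v(t))\,\frac{w(2th)}{w(2t)}\,dh .$$
As $t\to\infty$, $v(t)\to\hat W$ boundedly, and $w(2th)/w(2t)\to|h|^{-1-\theta}$ for $h\ne0$. For $t\ge1$,
$$\frac{w(2th)}{w(2t)}\lesssim|h|^{-1-\theta}\big(1+\log^+(1/|h|)\big)^2 .$$
The product of this bound and (18) is integrable in $h$, since $0\le\theta<1$. So $F(t)/w(2t)\to K(\hat W)$ in $L^2$.

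Multiplication by $e^{\pm ix^2/4t}$ tends strongly to the identity. By (11), $i\partial_t\hat Z/w(2t)$ therefore has the same limit. Integrating in time,
$$
\frac{\hat Z(t)-\hat W}{\lambda(t)}\to iK(\hat W)\ \text{ in }L^2,\qquad
\lambda(t):=\int_t^\infty w(2s)\,ds\ge t\,w(4t)\gtrsim\frac{t^{-\theta}}{\log^2t}\quad(t\ge2). \tag{19}
$$
Apply (5) to $Z-W$ and use Fatou's lemma. This gives
$$
\liminf_{t\to\infty}\frac{\||x|^\theta(u(t)-U(t)W)\|_2}{(2t)^\theta\lambda(t)}\ge\||y|^\theta K(\hat W)\|_2 .
$$
By (19), the kernel of $(\gamma_{\hat Z(t)}-\gamma_{\hat W})/\lambda(t)$ tends to $iB(\hat W)$ in $L^2(\mathbb R^2)$. The trace norm is unitarily invariant and dominates the Hilbert–Schmidt norm, so
$$
\liminf_{t\to\infty}\frac{\|\gamma_{u(t)}-U(t)\gamma_WU(-t)\|_{\mathfrak S^1}}{\lambda(t)}\ge\|B(\hat W)\|_{L^2(\mathbb R^2)} .
$$
It remains to find data with $B(\hat W)\ne0$, which also forces $K(\hat W)\ne0$.

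**The data.** Take orthonormal $e_1,e_2\in H$ and a scalar function $\phi\in C_c^\infty(0,1)$, normalized so that
$$g(y)=\phi(y)e_1+\phi(y-2)e_2$$
has $\|g\|_\Sigma=1$. For $y\in(0,1)$ we have $N_h(g)(y)=|\phi(y-h-2)|^2g(y)$. Hence $K(g)=\Phi g$ on $(0,1)$, where
$$\Phi(y)=\int_0^1\frac{|\phi(z)|^2}{(z+2-y)^{1+\theta}}\,dz$$
is strictly increasing. On $(0,1)^2$, therefore,
$$B(g)(x,y)=(\Phi(x)-\Phi(y))\,\phi(x)\overline{\phi(y)},$$
which is not the zero function.

Take the datum $\hat f=\varepsilon g$. By (7) and (10), $\|W-f\|_2\lesssim\varepsilon^3$, and $\|W\|_\Sigma\le2\varepsilon$. Thus $\hat W/\varepsilon\to g$ boundedly as $\varepsilon\to0$. It follows that $B(\hat W)=\varepsilon^4B(\hat W/\varepsilon)\ne0$ for all small $\varepsilon>0$. ∎
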